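# Exact Existence Limit for Static Global Defects and Nonsingular Monopole Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scalar multiplet with the Mexican hat potential in $(D=d+2)$-dimensional general relativity, $d\ge2$. The critical gravitational strength $\gamma_0=2d(d+1)/(d+2)$ of a global monopole was obtained earlier by linearizing the spherically symmetric equations. We prove that it is the exact existence limit of the nonlinear theory, with no symmetry assumed. For $\gamma\ge\gamma_0$ the scalar field is constant in every complete static configuration, whatever the number of field components, the topology, the horizons and the behavior at infinity. For every $\gamma<\gamma_0$ a monotonic monopole exists. For $d-1<\gamma<\gamma_0$ it has a horizon, and we prove that the Kantowski–Sachs cosmology beyond the horizon expands forever and that the space-time is causally geodesically complete. The longitudinal scale factor has a finite limit if $D\ge5$. In four dimensions, contrary to the earlier description, it grows logarithmically, at least for $\gamma$ close to 3.

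---

Phase transitions in a cooling Universe can leave behind walls, strings and monopoles, whose cores remain in the symmetric phase [1]. The vacuum energy stored in a core is gravitationally repulsive. When the scale $\eta$ of symmetry breaking is low, the main gravitational effect of a global monopole is a solid angle deficit [2]. Near the Planck scale the core becomes comparable in size to its own de Sitter horizon. Static equilibrium is then expected to become impossible, and this expectation underlies topological inflation [3].

The relevant parameter is $\gamma=\kappa^2\eta^2$, where $\kappa^2$ is Einstein's gravitational constant. Liebling [4] found numerically that four-dimensional monopoles have a horizon for $\gamma>1$ and disappear near $\gamma=3$. Maison and Liebling [5] explained the value 3 by a zero mode of de Sitter space. Bronnikov, Meierovich and Podolyak [6] and Bronnikov and Meierovich [7, 8] classified the spherical solutions and arrived at the range

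$$d-1<\gamma<\gamma_0,\qquad \gamma_0=\frac{2d(d+1)}{d+2},\tag{1}$$

for monotonic monopoles surrounded by a nonsingular Kantowski–Sachs (KS) cosmology. In these works $\gamma_0$ is a bifurcation point found from a linear equation. Such a calculation does not exclude large-amplitude or nonspherical solutions above $\gamma_0$. Existence and global regularity throughout (1) were inferred with the help of numerical integration. A similar transition is known for symmetric domain walls [9].

The closest results without symmetry are due to Reiris [10] and to Colombo, Freitas, Mari and Rigoli [11]. Reiris excludes nonconstant horizonless solutions for one real Higgs field with $\gamma>6d$. The theorem of [11] admits compact horizons and several fields, but requires a convexity condition on the potential. For the Mexican hat with one component this condition amounts to $\gamma\ge2d$. With two or more components it fails for every $\gamma$, because of the Goldstone directions.

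Our main result, Proposition 1, excludes static defects for all $\gamma\ge\gamma_0$ and any number of components. Propositions 2 and 3 show that the limits in (1) are exact. Propositions 4 and 5 describe the space-time beyond the horizon.

The Lagrangian is

$$\mathcal L=\frac{R}{2\kappa^2}+\frac12\partial_\mu\phi^a\partial^\mu\phi^a-\frac\lambda4(\phi^a\phi^a-\eta^2)^2,\qquad a=1,\dots,n .$$

We measure lengths in units of $1/(\sqrt\lambda\,\eta)$ and put

$$\Phi=\phi/\eta,\qquad u=|\Phi|^2,\qquad w=1-u,\qquad \beta=\frac{\gamma}{2d},\qquad k=\frac{d+1}{D}.$$

Thus $\gamma\ge\gamma_0$ means $\beta\ge k$.

A static configuration has the metric $ds^2=N^2dt^2-g$, where $g$, $N$ and $\Phi$ are defined on a connected $(d+1)$-manifold $M$. Write $S_{ij}=\nabla_i\Phi^a\nabla_j\Phi^a$ and $L\psi=N^{-1}\operatorname{div}(N\nabla\psi)$. The field equations are

$$\mathcal R\equiv \operatorname{Ric}_g-\frac{\nabla^2N}{N}=\gamma S+\beta w^2g,\qquad L\ln N=-\beta w^2,\qquad L\Phi=-w\Phi.\tag{2}$$

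We call the configuration *complete* if:

- **(a)** $(M,g)$ is complete as a metric space, and all fields are smooth up to the boundary $\partial M$;
- **(b)** $N>0$ in the interior and $N=0$ on $\partial M$.

The boundary represents the horizons. It may be empty, noncompact or have infinitely many components. Horizons at infinite spatial distance, such as extremal ones, are allowed as ends of $M$. No bound on the fields is assumed.

**Proposition 1.** *Let $d\ge2$, $n\ge1$ and $\gamma\ge\gamma_0$. In every complete static configuration $\Phi$ is constant, with $\Phi=0$ or $|\Phi|=1$.*

As in [10, 11], we start from the weighted Bochner formula. Adding a function of the field to its squared gradient is a classical device in eigenvalue and gradient estimates. The new point is a choice of this function for which the self-interaction and the gravitational back-reaction combine into a sum of nonnegative terms exactly from $\gamma_0$ on.

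*Proof. Step 1: an identity.* Put $X=|\nabla\Phi|^2$, $q=uw$ and

$$\mathcal H=|\nabla^2\Phi|^2+|\nabla\ln N\cdot\nabla\Phi|^2 .$$

The Cauchy–Schwarz inequality gives $\mathcal H\ge|L\Phi|^2/D=uw^2/D$ and $|S|^2\ge X^2/(d+1)$. The Bochner formula reads

$$\tfrac12LX=\mathcal H+\nabla\Phi^a\cdot\nabla L\Phi^a+\mathcal R(\nabla\Phi^a,\nabla\Phi^a).$$

Hence, by (2),

$$\tfrac12LX=\mathcal H-wX+\tfrac12|\nabla u|^2+\gamma|S|^2+\beta w^2X,\qquad \tfrac12Lu=X-q.$$

Define

$$P=X+F(u),\qquad F(u)=\frac{(1-u)^2\,[\,d-2+2(d+1)u\,]}{6D}\ge0 .$$

Then $F'=w/D-kq$ and $F''=2ku-1$, while $\frac12LF=F'(X-q)+\frac12F''|\nabla u|^2$. Adding these expressions and using $w=w^2+q$, we obtain

$$\tfrac12LP=\Big(\mathcal H-\frac{uw^2}{D}\Big)+(\beta-k)w^2X+\big(\gamma|S|^2-kX^2\big)+k(X-q)^2+ku|\nabla u|^2.\tag{3}$$

For $\gamma\ge\gamma_0$ we have $\gamma/(d+1)-k\ge(d-1)/D$. Therefore

$$LP\ge Q\equiv\frac2D\big[(d-1)X^2+(d+1)(X-q)^2\big].\tag{4}$$

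If $M$ is compact, then $\int_MN\,LP=0$, since $N$ vanishes on $\partial M$. Thus $X\equiv0$. From now on let $M$ be noncompact.

*Step 2: a maximum principle with horizons.* The first equation in (2) shows that $\nabla^2N$ is $N$ times a smooth tensor. Consequently $\nabla N\ne0$ on $\partial M$, for otherwise $N$ would vanish along a normal geodesic. It also follows that $\partial M$ is totally geodesic. Shortest curves between interior points therefore stay in the interior. Indeed, they are geodesics of the double of $M$, and a geodesic tangent to $\partial M$ lies in $\partial M$.

Let $s$ be the distance from an interior point $o$. Along minimizing geodesics one has the Riccati inequality

$$\partial_s(Ls)+\frac{(Ls)^2}{d+1}\le-\mathcal R(\nabla s,\nabla s).$$

We use two standard consequences [12, Appendix A]. First, $\mathcal R\ge0$ implies $Ls\le(d+1)/s$ in the barrier sense. Second, a minimizing geodesic along which $\mathcal R\ge c\,g$, $c>0$, has length at most $\pi\sqrt{(d+1)/c}$.

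Let $\psi$ be a smooth even function on $(-s_0,s_0)$, $s_0\le\infty$, nondecreasing for $s\ge0$. Put $Z=P-\psi(s)$ on the ball $s<s_0$, and suppose that $\{Z\ge c\}$ is compact for some $c<\sup Z$. We claim that at some maximum point of $Z$

$$Q\le\psi''+(d+1)\psi'/s.\tag{5}$$

To see this, maximize $Z+\epsilon\ln N$ on that compact set. The maximum is attained off $\partial M$, and the value of $Z$ there tends to $\sup Z$ as $\epsilon\to0$. For small $\epsilon$ it is thus an interior local maximum. By (2) and (4), inequality (5) holds there with $Q-\epsilon\beta w^2$ in place of $Q$. A convergent subsequence of these points proves the claim.

*Step 3: $P$ is bounded.* The function $Q$ vanishes only when $X=0$ and $u\in\{0,1\}$, and there $P<1$. At large $X+u$ it is comparable to $X^2+u^4$, whereas $P$ is comparable to $X+u^3$. Hence $Q\ge c_0P^{4/3}$ whenever $P\ge1$, with some $c_0>0$.

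Take the Keller–Osserman barrier $\psi=C(1-s^2)^{-6}$ with $C\ge1$. The right-hand side of (5) is at most $(12D+168)C^{-1/3}\psi^{4/3}$. If $P(o)>C$, then $P>\psi$ at the maxima of $Z$, and (5) gives $c_0\le(12D+168)C^{-1/3}$. This is false for a large $C$ independent of $o$. So $P$ is bounded, and $\Phi$ is uniformly Lipschitz.

*Step 4: $P$ vanishes.* Taking $\psi=s^2/j$ in (5), we find points $y_j$ with $P(y_j)\to\sup P$ and $Q(y_j)\to0$. By continuity they can be chosen in the interior. Along a subsequence $X\to0$, and either $u\to1$ or $u\to0$. In the first case $\sup P=0$, so $X\equiv0$. It remains to exclude $u(y_j)\to0$.

Fix $\ell>2\pi\sqrt{(d+1)/\beta}$. Since $M$ is complete and noncompact, a minimizing geodesic of length $\ell$ issues from $y_j$. We have $\mathcal R\ge\beta g/4$ wherever $u\le1/2$. By Step 2, for large $j$ this geodesic contains a point $o_j$ with $u(o_j)=1/2$. By the Lipschitz bound, $Q\ge c_1$ on the ball of radius $\delta$ about $o_j$, where $c_1,\delta>0$ do not depend on $j$.

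Measure $s$ from $o_j$ and take $\psi=-\epsilon e^{-Bs^2}$, with fixed positive constants such that $2B\delta^2>D$ and $2\epsilon BD<c_1$. For large $j$,

$$Z(y_j)\ge P(y_j)+\epsilon e^{-B\ell^2}>\sup P .$$

The compactness assumption of Step 2 therefore holds, and at some point

$$Q\le2\epsilon B\,(D-2Bs^2)\,e^{-Bs^2}.$$

The right-hand side is less than $c_1$ for $s<\delta$ and negative for $s\ge\delta$. This is a contradiction. Thus $\Phi$ is constant, and (2) gives $w\Phi=0$. ∎

The argument also covers a hat raised by a positive constant. Then $\beta w^2$ in (2) becomes $\beta w^2+\Lambda_0$, and $M$ is compact by the length estimate of Step 2. If $\beta\ge k$, inequality (4) persists. If $\beta<k$, we take $F'=w/D-\beta q$, and the same calculation gives

$$\tfrac12LP\ge\Big(\frac{\gamma}{d+1}-\beta\Big)X^2+\beta(X-q)^2+\big[\Lambda_0-(k-\beta)w\big]X+\tfrac12(k-\beta+2\beta u)|\nabla u|^2 .$$

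Since $w\le1$, the field is constant whenever $\beta+\Lambda_0\ge k$. In ordinary units this condition is $\lambda\eta^2\le DH^2$, where $H$ is the Hubble rate of the symmetric vacuum. A threshold of this kind was found by Basu and Vilenkin [13] for symmetric test defects in a fixed de Sitter space.

We turn to $\gamma<\gamma_0$. Take $n=d+1$ and the hedgehog $\Phi=f(\rho)\,\mathbf n$, $\mathbf n\in\mathbb S^d$, with

$$ds^2=A\,dt^2-\frac{d\rho^2}{A}-r^2d\Omega_d^2 .$$

Put $Y=r^2w$ and $G=\gamma u+\beta r^2w^2-(d-1)$. With a prime for $d/d\rho$, the equations are (cf. [7])

$$(Ar^df')'=r^{d-2}f\,(d-Y),\tag{6}$$

$$r''=-2\beta rf'^2,\qquad (r^dA')'=-2\beta r^dw^2,\tag{7}$$

$$(Ar^{d-1}r')'=-r^{d-2}G.\tag{8}$$

Where $r'\ne0$, the second equation in (7) follows from the others. At a regular center, $\rho=r=f=A'=0$ and $A=r'=1$. The subscript $h$ marks values at the first zero $\rho_h$ of $A$.

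**Proposition 2.** *If a solution has a regular center and a regular horizon, and $f>0$ on $(0,\rho_h]$, then $\gamma$ lies in the range (1).*

*Proof.* By (7) the horizon is simple. The static region is thus a complete configuration, and Proposition 1 gives $\gamma<\gamma_0$.

We have $f\le1$. Otherwise $f>1$ and $f'>0$ at some point, after which $Ar^df'$ increases by (6) and cannot vanish at $\rho_h$.

Integration of (8) over $[0,\rho_h]$ gives $\int r^{d-2}G\,d\rho=0$. Here

$$G=(\gamma-d+1)-\tfrac12\gamma w-\beta w(d-Y).$$

The integral of the last term is found by multiplying (6) by $w/f$ and integrating by parts. The result is

$$(\gamma-d+1)\int_0^{\rho_h}r^{d-2}d\rho=\int_0^{\rho_h}\Big[\frac\gamma2r^{d-2}w+\beta(1+f^{-2})Ar^df'^2\Big]d\rho>0.\qquad∎$$

To control the region beyond the horizon we shall need a bound on the slope of $f$. Put

$$x=\ln r,\qquad \mu=Ar'^2,\qquad p=\frac{d\ln f}{d\ln r},\qquad m=\frac1\beta .$$

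We call a solution with a regular center *admissible* as long as

$$\mu>0,\qquad 0<f<1,\qquad 0<p<m.\tag{9}$$

**Proposition 3.** *For each $0<\gamma<\gamma_0$ there is a complete static monopole that is admissible throughout its static region. If $\gamma\le d-1$, it extends to $r=\infty$ with $f\to1$. If $\gamma>d-1$, it has a simple horizon, across which it is analytic.*

Further field components can be set to zero. So *for $n\ge d+1$, complete static configurations with nonconstant $\Phi$ exist if and only if $\gamma<\gamma_0$.*

We shall use a standard local theorem [14, Proposition 1]. Consider the system

$$\frac{dU}{d\xi}=\mathcal F,\qquad \xi\frac{dW_i}{d\xi}=-\nu_iW_i+\xi\,\mathcal G_i,\tag{10}$$

where $\nu_i>0$ and $\mathcal F,\mathcal G_i$ are analytic in $\xi,U,W$ and parameters. For given $U(0)$ it has a local solution with $W(0)=0$, analytic in $\xi$, $U(0)$ and the parameters. The integral form of (10) shows that this solution is unique even among continuous one-sided solutions.

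*Proof. Step 1: the center.* In terms of $x$ the equations become

$$\mu_x=-G-\mu\,(d-1+2\beta f_x^2),\qquad \mu p_x=Gp+d-Y-\mu p^2,\tag{11}$$

with $f_x=pf$ and $r'=\exp(-2\beta\int_{-\infty}^xf_x^2dx)$. They take the form (10) with

$$\xi=r,\quad W_1=(f/r)_x,\quad W_2=\frac{1-\mu}{r},\quad U=\frac fr+\frac{W_1}{d+1},\quad (\nu_1,\nu_2)=(d+1,d).$$

We obtain a family of solutions with $f=br+O(r^3)$ and $p\to1$ at the center. By uniqueness $f/r$ and $\mu$ are even in $r$, so the center is smooth.

Let $b>0$. Except where stated otherwise we assume only $\gamma<2d$, that is, $m>1$. Let $(0,r_*)$ be the maximal admissible interval. By (7), the functions $A$, $r'$ and $\mu$ decrease on it. We also have

$$Y\le\frac{d(d+1)}{d-1}\le3d.\tag{12}$$

Indeed, since $w$ decreases, (6) gives

$$0<Ar^df'\le\int_0^r\xi^{d-2}\,[\,d-\xi^2w(r)\,]\,\omega(\xi)\,d\xi,$$

where $\omega=f/r'$ is a positive increasing function of the radius. If $Y>d$, the bracket changes sign once, from plus to minus. Replacing $\omega$ by its value at that zero can only increase the integral, and (12) follows.

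*Step 2: exits from (9) are transversal.* Suppose that $r_*<\infty$ and $\mu(r_*)>0$. If $f=1$ there, then $p>0$, since $p=0$ would give $\mu p_x=d>0$. Hence $f_x>0$.

If $p=p_x=0$, then (11) gives $Y=d$ and $\mu p_{xx}=-2d<0$. This contradicts $p>0$ for $r<r_*$.

Suppose finally that $p=m$, $p_x=0$ and $f<1$. We have $mG-Y=2du-r^2uw-m(d-1)$, and $u_x=2mu$ at this point. Differentiating (11) and using $m>1$, we find

$$\frac{\mu p_{xx}}{m}\ge2r^2u^2+4u(d-Y)-m\mu_x.\tag{13}$$

This is positive if $Y\le d$. If $Y>d$, then (11) gives $-m\mu_x\ge mG\ge Y-d$, so the right-hand side of (13) is at least

$$2r^2u^2-(4u-1)(Y-d).$$

This is positive for $u\le1/4$. For $u>1/4$ we use $Y-d\le\frac23r^2(1-u)$, which follows from (12). It gives the lower bound $\frac23r^2(7u^2-5u+1)>0$. In all cases $p_{xx}>0$, which contradicts $p<m$ for $r<r_*$.

Let $\Sigma_-$ be the set of pairs $(b,\gamma)$ for which the solution exits with $\mu>0$ through $p=0$. Let $\Sigma_+$ be the corresponding set for exit through $p=m$ or $f=1$. We have shown that these sets are disjoint and open.

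*Step 3: large $b$.* For $r<1$ and $0<p\le1-r^2$, Eq. (11) gives

$$\mu p_x\ge d-r^2-(d-1)p-p^2\ge r^2(d-r^2)>0 .$$

Following such a solution backward would contradict $p\to1$ at the center. Hence $p>1-r^2$ and $f\ge bre^{-r^2/2}$ for $r<\min(1,r_*)$. If $b>\sqrt e$, this forces $r_*<1$. By (6), the quantity $Ar^df'=\mu r^{d-1}fp/r'$ then increases up to $r_*$, while $r'$ has a positive limit. Neither $\mu$ nor $p$ can tend to zero, so $(b,\gamma)\in\Sigma_+$.

*Step 4: small $b$.* Here we use $\gamma<\gamma_0$. As $b\to0$ the metric tends to the de Sitter metric, with $A=1-H^2r^2$ and $DH^2=\beta/k<1$. The ratio $f/b$ tends to the regular solution $f_0$ of the linearized equation (6). Its Wronskian with the function $r$ gives

$$Ar^df_0\,(1-p)=(1-DH^2)\int_0^r\xi^{d+1}f_0\,d\xi .$$

As long as $p>0$, this implies $p<1$ and $f_0\le r$. If that persisted up to $r=1/H$, the left-hand side would tend to zero and the right-hand side would not. So $p$ vanishes earlier, transversally by the calculation in Step 2. Thus $(b,\gamma)\in\Sigma_-$ for small $b$.

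*Step 5: the monopole.* By connectedness, some $b\in(0,\sqrt e\,]$ belongs to neither set. For such $b$ there are two possibilities.

If $r_*=\infty$, the configuration is complete because $\mu\le1$. By (12), $f\to1$ and $G\to\gamma-d+1$. Since $\mu_x\le-G$ and $\mu>0$, we must have $\gamma\le d-1$.

Otherwise $\mu\to0$ at a finite radius. Since $f_x$ is bounded, $r'$ has a positive limit and $\rho_h$ is finite. Moreover $A\to0$, $Ar^df'\to0$ and, by (7), $A'\to A_h'<0$. Put

$$\xi=\rho-\rho_h,\quad U=(r,r',A',f),\quad W_1=\frac A\xi-A',\quad W_2=\frac{Ar^df'}{\xi}-r^{d-2}f(d-Y).$$

Then $W\to0$, and $f'$ is an analytic function of $(U,W)$. Equations (6) and (7) take the form (10) with $\nu_1=\nu_2=1$. The solution is therefore analytic across the horizon, and (8) persists by analyticity. Proposition 2 gives $\gamma>d-1$. ∎

Beyond the horizon put $a=\sqrt{-A}$ and $d\tau=d\rho/a$, with $\tau=0$ on the horizon. The metric has the KS form

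$$ds^2=d\tau^2-a^2dt^2-r^2d\Omega_d^2 .$$

A regular horizon does not by itself prevent a later collapse of the spheres. Such a collapse is seen numerically when $f$ has nodes [6, 15]. The bound $p\le m$ excludes it.

**Proposition 4.** *For every admissible monopole with a horizon, and hence for every $\gamma$ in the range (1), the KS solution exists for all $\tau>0$, and both $a$ and $r$ increase. The space-time extended through the horizons has bounded curvature invariants and is timelike and null geodesically complete.*

*Proof.* Completing a square, we write

$$G=G_*(r)+\frac{\beta(Y-d)^2}{r^2},\qquad G_*(r)=\gamma-d+1-\frac{\beta d^2}{r^2}.$$

At the horizon, (8) gives $G_h=-r_hA_h'r_h'>0$, and (6) gives $Y_h-d=p_hG_h$. Since $0\le p_h\le1/\beta$, we have $0\le\beta(Y_h-d)\le G_h$. Therefore

$$G_*(r_h)\ge G_h\Big(1-\frac{Y_h-d}{r_h^2}\Big)=G_h\Big(u_h+\frac d{r_h^2}\Big)>0 .$$

Thus $G\ge G_*(r_h)>0$ for all $r\ge r_h$, whatever the value of $f$. By (8), $|A|r^{d-1}r'$ increases, so $r'$ stays positive. By (7), $a$ increases as well.

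Let a dot denote $d/d\tau$, and put

$$h=\frac{\dot r}r,\quad h_a=\frac{\dot a}a,\quad v=ar^d,\quad \theta=\frac{\dot v}{v},\quad z=w-\frac d{r^2},$$

$$E=\frac{\dot f^2}2+\frac{w^2}4+\frac{d\,u}{2r^2},\qquad \mathcal E=\frac{\dot f^2}2+\frac{z^2}4=E-\frac d{2r^2}+\frac{d^2}{4r^4}.$$

Here $E$ is the energy density and $\mathcal E$ is its oscillatory part. Equations (6)–(8) give

$$\ddot f+\theta\dot f=fz,\qquad \dot h_a+\theta h_a=\beta w^2,\qquad \dot h+\theta h=\frac{G_*}{r^2}+\beta z^2,\tag{14}$$

$$2h_ah+(d-1)h^2=4\beta E-\frac{d-1}{r^2}=4\beta\mathcal E+\frac{G_*}{r^2}.\tag{15}$$

Since $\dot E=-\theta\dot f^2-d\,uh/r^2\le0$, both $f$ and $\dot f$ are bounded. By (14), the positive functions $h$ and $h_a$ are bounded away from the initial instant $\tau=0$, and so are their derivatives. This proves global existence and bounds the curvature.

The Kruskal extension consists of two static and two KS regions. Along a causal geodesic with affine parameter $\sigma$,

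$$A\frac{dt}{d\sigma}=c_t,\qquad \Big(\frac{d\rho}{d\sigma}\Big)^2=c_t^2-A\Big(\epsilon+\frac{J^2}{r^2}\Big),$$

where $c_t$ and $J$ are constants and $\epsilon\in\{0,1\}$. Since $da/d\rho=h_a$, we have $a=O(\rho)$. Hence $\rho$ has a finite limit at any finite $\sigma$. There are three cases.

- If this limit is not $\rho_h$, then $t$ also has a finite limit.
- If it is $\rho_h$ and $c_t\ne0$, one of the null coordinates $t\pm\int d\rho/A$ has a finite limit.
- If it is $\rho_h$ and $c_t=0$, the geodesic either reaches the bifurcation sphere at constant $t$, or is a horizon generator, on which a Kruskal coordinate is affine.

In each case the geodesic reaches a regular point and can be continued. ∎

**Proposition 5.** *For the solutions of Proposition 4, as $\tau\to\infty$,*

$$f\to1,\qquad \frac r\tau\to\sqrt{\frac{\gamma-d+1}{d-1}} .$$

*If $d\ge3$, then $a$ has a finite limit. If $d=2$, then $a/\ln\tau$ has a finite limit $c\ge0$, and $c>0$ for all $\gamma$ sufficiently close to 3.*

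The last statement corrects the finite limit of $A$ given in [6, 8] for four dimensions. The reason is that an oscillating massive field gravitates like dust (see [16] for rigorous results). Logarithmic growth of the same origin was found in Bianchi III models by Fajman, Heißel and Maliborski [17].

*Proof. Step 1: approach to the vacuum.* On the horizon $\dot f=0$ and $Y_h\ge d$, so $E\le E_h\le(1-u_h^2)/4<1/4$. Hence $f$ stays away from zero. If $r$ were bounded, the last equation in (14) would give $\liminf h>0$, which is absurd. So $r\to\infty$, and $\mathcal E$ tends to the limit of the decreasing function $E$.

Suppose that this limit is positive. By (15), $\theta$ then has a positive lower bound, so $\int\dot f^2d\tau<\infty$. The second and third derivatives of $f$ are bounded, whence $\dot f,\ddot f\to0$. Then $z\to0$ by (14), a contradiction. Thus $E\to0$ and $f\to1$, and (14) gives $h,h_a\to0$.

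*Step 2: an adiabatic invariant.* Fix a small $\delta$, and let $\tau_1$ be any time after which $\theta,|w|,1/r\le\delta$. The choice of $\delta$ and the constants $C$ below depend only on $d$ and on a positive lower bound for $\gamma-d+1$. By (15), $\mathcal E+r^{-2}\le C\theta^2$. With $I=-z\dot f/(2f)$, Eqs. (14) and (15) yield

$$\dot{\mathcal E}=-\theta\dot f^2+\frac{d\,hz}{r^2},\qquad \dot\theta=-h_a^2-d\,h^2-\gamma\dot f^2+\beta w^2,$$

$$\Big|\dot I-\dot f^2+\frac{z^2}2\Big|\le C\Big(\theta\mathcal E+\frac{h\sqrt{\mathcal E}}{r^2}\Big),\qquad |I|\le C\mathcal E .\tag{16}$$

It follows that $|\dot\theta|\le C\theta^2$ and

$$\frac d{d\tau}(\theta+2\beta I)\le-\frac{\theta^2}{d+1}-(\gamma-2\beta)\dot f^2+C\theta^3\le-\frac{\theta^2}{2(d+1)} .$$

Since $\theta+2\beta I$ is comparable to $\theta$, we conclude that $\int_{\tau_1}^\infty\theta^2d\tau\le C$ and that $\theta$ and $1/r$ are $O(1/\tau)$.

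Define $K\ge0$ by

$$K^2=v\big(\mathcal E+\tfrac12\theta I\big)=v\mathcal E\,(1+O(\theta)).$$

In its derivative the leading terms $v\theta\,[\mathcal E-\dot f^2+\frac12(\dot f^2-\frac12z^2)]$ cancel. What remains satisfies

$$\Big|\frac{dK^2}{d\tau}\Big|\le C\Big(\theta^2K^2+K\frac{h\sqrt v}{r^2}\Big).\tag{17}$$

By Gronwall's inequality, for any $\tau',\tau''\ge\tau_1$ in either order,

$$K(\tau'')\le C\Big(K(\tau')+\Big|\int_{\tau'}^{\tau''}\frac{\sqrt v}{r^3}\,\dot r\,d\tau\Big|\Big).\tag{18}$$

*Step 3: $d\ge3$.* Since $a$ increases, (18) gives

$$\sqrt{\mathcal E}=O\Big(r^{-d/2}\Big[1+\int_{r(\tau_1)}^r\xi^{d/2-3}d\xi\Big]\Big)=O(r^{-3/2}).$$

By (15), $\dot r$ is bounded, so $r$ is comparable to $\tau$, and $w^2=O(\tau^{-3})$. Integration of $d(r^d\dot a)/d\tau=\beta ar^dw^2$ now gives $h_a=O(\tau^{-2})$. Hence $a$ converges, and (15) gives $(d-1)\dot r^2\to\gamma-d+1$.

*Step 4: $d=2$.* From (14) and the inequality $3z^2-2w^2\ge-24/r^4$ we get

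$$\frac d{d\tau}\big[v(3h-2h_a)\big]\ge3a\Big(\gamma-1-\frac{3\gamma}{r^2}\Big).\tag{19}$$

So eventually $3h>2h_a$. From then on $v/r^{7/2}$ decreases, and

$$\int_\tau^\infty\frac{\sqrt v}{r^3}\,\dot r\,d\tau\le\frac{4\sqrt{v(\tau)}}{r^2(\tau)}\longrightarrow0 .\tag{20}$$

By (18), $K$ is bounded, and by (17) it has a limit $K_\infty$. Thus $r^2\mathcal E=O(K^2/a)$, and $r$ is again comparable to $\tau$.

Now $z^2=2\mathcal E-(\dot f^2-z^2/2)$. Together with (16) and (20) this gives

$$vw^2=2K_\infty^2-\frac{d(vI)}{d\tau}+o(1),$$

where $vI$ is bounded. Hence

$$r^2\dot a=\big(2\beta K_\infty^2+o(1)\big)\tau .$$

If $K_\infty>0$, then $a\to\infty$. Whether or not $K_\infty$ vanishes, it follows that $r^2\mathcal E\to0$ and $rh_a\to0$. Then (15) gives $\dot r^2\to\gamma-1$, and

$$\frac a{\ln\tau}\to c=\frac{\gamma K_\infty^2}{2(\gamma-1)} .$$

*Step 5: $K_\infty>0$ near $\gamma=3$.* Suppose that $K_\infty=0$ along a sequence of admissible monopoles with $\gamma\to3$. Their central slopes satisfy $b\le\sqrt e$. A positive limit point of $b$ would lie outside the open sets $\Sigma_\pm$ at $\gamma=3$. By Step 5 of the proof of Proposition 3 it would give a complete monopole, contrary to Proposition 1. Hence $b\to0$.

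The horizon radii are bounded, because $\mu_x\le-G_*\le-2/3$ for $r^2\ge6$ and $\gamma\ge2$. Since $p<m$, we obtain $f_h\to0$ and $\int f_x^2dx\le mf_h^2/2\to0$. By (7), the horizon data $(r,r',A',f)$ tend to the de Sitter values $(2,1,-1,0)$. On bounded time intervals the solutions therefore converge to

$$f=0,\qquad r=2\cosh(\tau/2),\qquad a=\sinh(\tau/2).$$

Fix a large $r_1$. Far enough along the sequence, $E>1/5$ and $3h>2h_a$ at $r=r_1$. The second inequality persists by (19), so (15) gives $\theta\le\frac72\sqrt{3E}$ from then on. Also $|w|\le2\sqrt E$. We may therefore choose $\tau_1$ in Step 2 as the moment when $E$ falls to a small constant $E_1>0$, independent of $r_1$ and of the member of the sequence. At that moment $r\ge r_1$.

Put $\tau''=\tau_1$ in (18) and let $\tau'\to\infty$. With $K_\infty=0$ and (20) we get $\mathcal E(\tau_1)\le Cr_1^{-4}$. Thus $E_1\le Cr_1^{-4}+r_1^{-2}$, which is false for large $r_1$. ∎

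In four dimensions, then, a global defect with $\kappa^2\eta^2\ge3$ has no complete static configuration. Deforming it, adding black holes, or combining it with other defects of the same field does not help. This establishes the absence of equilibrium on which topological inflation relies, although it does not describe the subsequent evolution. Below the threshold, a nonsingular KS cosmology with a static monopole core exists for every $\gamma$ in the range (1).

Some questions remain outside these results. Rotating configurations are not covered, and sharpness of $\gamma_0$ has been proved only for $n\ge d+1$. We have not studied uniqueness or stability of the monopoles. Finally, in four dimensions we have not excluded that the coefficient $c$ vanishes at some values of $\gamma$ away from 3.
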